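\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\adh}{\overline}
\DeclareMathOperator{\dvv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[The exact range of $W^{1,p}$ estimates]{The exact range of $W^{1,p}$ estimates for linear elliptic PDEs on subanalytic domains}
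\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic system, subanalytic domain, Calder\'on--Zygmund estimate, blow-up, horn, quantitative stratification}
\subjclass[2020]{35B45, 35J57, 32B20, 14P10}

\begin{document}

\begin{abstract}
We determine all the exponents $p>2$ for which the solutions of an elliptic system $\dvv(A\nabla u)=\dvv f$ on a bounded subanalytic domain satisfy $\|\nabla u\|_{L^p}\le C\|f\|_{L^p}$. Under Dirichlet's condition, nothing is assumed about the singularities of the boundary. Neumann and mixed conditions are covered on uniform domains, and the coefficients may be discontinuous. The estimate holds if and only if $p<p_L$, where $p_L$ is given by a formula involving only the cones obtained by blowing up the problem at moving points. For the Dirichlet Laplacian, either the domain has an inward horn of codimension two and the estimate fails for every $p>2$, or it holds for all $2<p<3$, as on Lipschitz domains.
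\end{abstract}
\maketitle

\section{Introduction}

How integrable the gradient of a solution of an elliptic equation must be depends on the shape of the domain. This article computes that dependence for bounded subanalytic domains $\Omega\subset\R^n$. We consider systems
\begin{equation}\label{eq_L}
Lu:=\dvv(A(x)\nabla u)=\dvv f,
\end{equation}
and we find all the $p>2$ for which the solutions of finite energy satisfy
\begin{equation}\label{eq_cz}
\|\nabla u\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}.
\end{equation}

Earlier results are of two kinds. The first give a range of exponents valid on a whole class of domains. Meyers \cite{me} obtained some $p>2$, which persists when the complement is uniformly thick \cite{kk}. For the Laplacian on Lipschitz domains, Jerison and Kenig \cite{jk} obtained $p<3+\ep$; see \cite{fmm} for Neumann's condition, \cite{bw} for flat boundaries, and \cite{bmp} for Ahlfors regular ones. Results of the second kind give the exact range on a given domain. They go back to Kondratiev \cite{ko}, and they require a local model for the singularities, such as a cone, an edge or a polyhedral corner \cite{da,mr,mers}.

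A domain defined by polynomial inequalities need not belong to any of these classes. On subanalytic domains, Kaiser \cite{ka} studied continuity at the boundary, and Valette \cite{va} proved that $\|u\|_{W^{1,p}}\le C\|Lu\|_{L^2}$ for some unspecified $p>2$, for scalar equations with Dirichlet's condition, under a hypothesis on the tangent cones. He raised the problem of understanding how far the geometry of the singularities governs the singularities of the solutions.

We solve this problem for the estimate (\ref{eq_cz}). Tangent cones at fixed points are not sufficient (Example \ref{exa_horn}), and one has to consider all the cones $\C$ obtained by magnifying the problem around \emph{moving} points. Such a cone depends on a number $k(\C)$ of variables, and its nonconstant homogeneous solutions have a lowest degree $\lambda(\C)$. Let $\kappa$ be the least codimension, among those $\ge2$, of a linear space onto which the Dirichlet part collapses under such a magnification. This number detects inward horns. We show (Theorem \ref{main}) that (\ref{eq_cz}) holds if and only if
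\begin{equation}\label{eq_pL}
p<p_L:=\min\Big\{\kappa,\ \inf_{\lambda(\C)<1}\frac{k(\C)}{1-\lambda(\C)}\Big\}.
\end{equation}
In particular, we identify the subanalytic domains on which the range of Jerison and Kenig is valid (Corollary \ref{cor_jk}).

No local model is used. O-minimality implies that, around each point, the problem is close to a cone at all scales but a bounded number. We combine this with the quantitative stratification of Cheeger and Naber \cite{cn,cnv}, from which we borrow two ideas: sorting the points according to their bad scales, and observing that a cone with several vertices is invariant under translations. A real variable theorem of Shen \cite{sh} then globalizes the estimate. For the converse, we show that each horn of least codimension looks like a cylinder at a suitable scale, which produces the obstruction known for exterior domains (see \cite{kvz}).

Two limitations should be stated. Neumann's condition is only allowed on the boundary of a uniform domain. Moreover, for right-hand sides more regular than in (\ref{eq_cz}), the best exponent may exceed $p_L$, and we do not compute it.

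\section{Notation and conventions}

Throughout, $n\ge2$, the unknowns and test functions take values in $\mathbb{C}^N$, and $\xi\cdot\zeta$ is the hermitian product.

\begin{itemize}
\item $B(x,r)$ is the open ball, $B_r:=B(0,r)$, and $tB$ is the concentric dilate of a ball or cube $B$.
\item For $E\subset\R^n$, $|E|$ is the Lebesgue measure, $\pa E$ the topological boundary, and $E_\theta:=\{d(\cdot,E)\le\theta\}$. We set $d(\cdot,\emptyset)=+\infty$ and $\dim\emptyset=-\infty$.
\item $\tau(E)$ is the largest $(n-1)$-dimensional measure of a projection of $E$ onto a coordinate hyperplane.
\item For closed sets, $E_j\to E$ means that $\min(1,d(\cdot,E_j))\to\min(1,d(\cdot,E))$ locally uniformly.
\item A set is \emph{polar} if its $W^{1,2}$ capacity is zero, and \emph{q.e.} means outside a polar set. Sets of $\sigma$-finite $(n-2)$-dimensional Hausdorff measure are polar.
\item \emph{Definable} means globally subanalytic. A definable set is polar if and only if its dimension is at most $n-2$. We freely use cell decomposition, uniform finiteness and definable choice \cite{vdd}. All our proofs are valid in any o-minimal expansion of the real field.
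\item $\xi\lesssim\zeta$ means $\xi\le C\zeta$, with $C$ depending only on the problem and on the exponents involved.
\end{itemize}

\section{The main result}

\subsection{The boundary value problem}
We fix the following data.
\begin{enumerate}[(H1)]
\item A bounded definable open set $G$ which is \emph{uniform}: there is $c>0$ such that any $x,y\in G$ are joined by an arc of length at most $|x-y|/c$ whose points $z$ satisfy $d(z,\R^n\setminus G)\ge c\min(|z-x|,|z-y|)$. Lipschitz domains are uniform.
\item A compact definable set $D\subset\adh G$, possibly empty, of dimension at least $n-1$ at each of its points. We set $\Omega:=G\setminus D$, and denote by $W^{1,p}_D$ the closure of $\cc_0^\infty(\R^n\setminus D)$ in $W^{1,p}(G)$.
\item Coefficients $A=\Phi\circ a$, where $a:G\to\R^l$ is bounded and definable and $\Phi:\R^l\to\mathrm{End}(\mathbb{C}^{N\times n})$ is continuous, such that for some $c_0>0$
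\begin{equation}\label{eq_coer}
\re\int_GA\nabla\varphi\cdot\nabla\varphi\ge c_0\int_G|\nabla\varphi|^2,\qquad\varphi\in\cc_0^\infty(\R^n\setminus D).
\end{equation}
\end{enumerate}

The condition on the dimension in (H2) is only a normalization. The points at which it fails form a polar set, whose removal from $D$ does not change $W^{1,2}_D$. The form of $A$ in (H3) allows all bounded subanalytic coefficients, and all coefficients that are uniformly continuous on each piece of a finite subanalytic partition. We extend $a$ and $A$ by $0$ outside $G$. After adding $\one_G$ to the components of $a$, we may assume that $A=\Phi\circ a$ on $\R^n$.

For $f\in L^2(G)$, \emph{the solution associated with $f$} is the function $u\in W^{1,2}_D$ such that
\begin{equation}\label{eq_weak}
\int_GA\nabla u\cdot\nabla\varphi=\int_Gf\cdot\nabla\varphi,\qquad\varphi\in W^{1,2}_D.
\end{equation}
It exists and is unique, up to a constant if $D=\emptyset$, by the Lax--Milgram theorem and Poincar\'e's inequality. This is (\ref{eq_L}) with Dirichlet's condition on $D$ and Neumann's condition on $\pa G\setminus D$. The Dirichlet problem on an \emph{arbitrary} bounded subanalytic open set $\Omega$ is obtained by taking for $G$ a ball containing $\adh\Omega$ and normalizing $D:=\adh G\setminus\Omega$.

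\subsection{Blow-ups and their exponents}
For $x\in\adh G$ and $0<r\le1$, the \emph{rescaling} $\C_{x,r}$ is the triple
$$\C_{x,r}:=\big((G-x)/r,\ (D-x)/r,\ A(x+r\,\cdot)\big).$$
We say that triples $\C_j=(G_j,D_j,A_j)$ tend to $\C=(G',D',A')$ if $\R^n\setminus G_j\to\R^n\setminus G'$, $D_j\to D'$, and $A_j\to A'$ in $L^1_{loc}$.

\begin{dfn}
A {\bf blow-up} is a limit of rescalings $\C_{x_j,r_j}$ with $r_j\to0$. It is {\bf conical} if it is invariant under the dilations $y\mapsto ty$, $t>0$.

A {\bf solution of $\C=(G',D',A')$} on an open set $O$ is a function $u$ which belongs to $W^{1,2}(G'\cap O')$ for all $O'\Subset O$, satisfies $\int_{G'}A'\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in\cc_0^\infty(O\setminus D')$, and {\bf vanishes on $D'$}, in the sense that
$$\lim_{r\to0}r^{-n}\int_{G'\cap B(x,r)}|u|=0\qquad\mbox{for q.e. }x\in D'\cap O.$$
\end{dfn}

Let $\K$ be the set of conical blow-ups. The translations that preserve $\C\in\K$ form a linear space $V(\C)$. We set
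\begin{itemize}
\item $k(\C):=n-\dim V(\C)$;
\item $\lambda(\C):=\inf\re\mu$, over the $\mu\in\mathbb{C}$ for which $\C$ has a solution on $\R^n$ whose gradient is nonzero and homogeneous of degree $\mu-1$;
\item $p(\C):=k(\C)/(1-\lambda(\C))$ if $\lambda(\C)<1$, and $p(\C):=\infty$ otherwise.
\end{itemize}
For the Laplacian, separation of variables shows that $\lambda(\C)$ is the positive root of
\begin{equation}\label{eq_sph}
\lambda(\lambda+n-2)=\Lambda,
\end{equation}
where $\Lambda$ is the least positive eigenvalue of the spherical Laplacian on the link of $G'$, with Dirichlet's condition on $D'$ and Neumann's elsewhere.

\begin{dfn}
The problem has a {\bf horn of codimension $k$}, $2\le k\le n$, if for some blow-up $D'$ is a linear space of codimension $k$. We denote by $\kappa$ the least such $k$, with $\kappa=\infty$ if there is no horn.
\end{dfn}

As in (\ref{eq_pL}), we let $p_L:=\min\{\kappa,\inf_{\C\in\K}p(\C)\}$.

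\subsection{The range of exponents}

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)} and let $2<p<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $f\in L^p(G)$, the associated solution satisfies $\nabla u\in L^p(\Omega)$.
\item There is $C$ such that for every $f\in L^p(G)$, the associated solution belongs to $W^{1,p}_D$ and
$$\|\nabla u\|_{L^p(\Omega)}+\|u/d(\cdot,D)\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}.$$
\item $p<p_L$.
\end{enumerate}
Moreover, $p_L\ge2$, with equality if and only if there is a horn of codimension $2$.
\end{thm}

Thus $L:W^{1,p}_D\to(W^{1,p'}_D)'$ is an isomorphism (modulo constants if $D=\emptyset$) for $p>2$ exactly when $p<p_L$. By duality, it is one for $p<2$ exactly when $p'<p_{L^*}$. When $D\neq\emptyset$, Sobolev's embedding also gives $\|u\|_{W^{1,p}}\lesssim\|Lu\|_{L^2}$ for all $p<p_L$ such that $\frac1p\ge\frac12-\frac1n$.

For scalar equations, a large part of the range does not depend on any eigenvalue.

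\begin{cor}\label{cor_jk}
Let $N=1$, and let $A$ be real, symmetric, positive definite and continuous on $\adh G$.
\begin{enumerate}[(a)]
\item For the Dirichlet problem on any bounded subanalytic open set, $p_L=\kappa$ if $\kappa\in\{2,3\}$, and $p_L>3$ otherwise.
\item For the Neumann problem, $p_L>3$.
\item For the mixed problem, $p_L>8/3$ unless $\kappa=2$.
\end{enumerate}
\end{cor}

The existence of a horn of given codimension is a first order property. For domains defined by polynomials with rational coefficients, quantifier elimination therefore decides which case of (a) occurs.

\begin{exa}\label{exa_horn}
Consider the Dirichlet Laplacian on
$$\Omega=B_1\setminus\{x_n\ge0,\ x_1^2+\dots+x_{n-1}^2\le x_n^4\},\qquad n\ge3.$$
For a conical blow-up at points of $\adh\Omega$, either $\R^n\setminus D'$ is convex, or $D'$ is a half-line or a line. In all cases $\lambda\ge1$, so that $p_L=\kappa=n-1$.

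For $n=3$, we likewise get $p_L=2$ on $\Omega\cap\{x_3>0\}$. On this second domain, the tangent cone of the complement contains a half-space at every boundary point, so the hypothesis of \cite{va} holds. Only blow-ups at moving points detect the failure of (\ref{eq_cz}).
\end{exa}

\begin{exa}
Let $L=\Delta$, $G=B_1\subset\R^3$ and $D=\adh G\cap\{x^3+y^2=z^2x^2\}$. For this mixed problem, \cite{va} provides some $p>2$. Let us check that $p_L=4$.

Away from the origin, $D$ is locally the union of at most two smooth sheets, transverse to each other and to the sphere. There we have $k\le2$, except at the poles $(0,0,\pm1)$, where $\lambda=2$. At the origin, the tangent cone is the half-plane $\{y=0,\ x\le0\}$, for which $k=2$, $\lambda=\frac12$ and $p(\C)=4$. By Whitney's condition $(b)$, the other blow-ups at points tending to the origin are invariant along a line. As $G$ is convex, $p(\C)\ge4$ whenever $k(\C)\le2$ (see section \ref{sect_cor}). Finally, the surface is parameterized by $(z^2-s^2,s(z^2-s^2),z)$. Through each of its points near the origin there pass a horizontal curve and a Lipschitz graph over the $z$-axis, so there is no horn.

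Hence the function of least energy which equals $g$ on $D$ is $W^{1,p}$ whenever $g$ is, for all $2\le p<4$.
\end{exa}

\section{Tools from subanalytic geometry and Sobolev spaces}

\subsection{Uniform bounds in definable families}
The first lemma is a form of Vitushkin's bounds (see \cite{yc}).

\begin{lem}\label{lem_vol}
Let $E$ range over a definable family of subsets of a fixed ball. There is $C$ such that for $0<\theta\le2$
$$|E_\theta|\le C\theta^{n-\dim E},\qquad|E_\theta|\le C(|E|+\theta),\qquad|E_\theta|\le C(\tau(E)+\theta^2).$$
\end{lem}
\begin{proof}
If every line parallel to $e_i$ meets a set $X$ in at most $b$ points or intervals, then $|X+[-\theta,\theta]e_i|\le|X|+2b\theta|\pi X|$, where $\pi$ is the projection along $e_i$. We apply this to the coordinates one after another, $b$ being bounded by uniform finiteness. We get $|E+[-\theta,\theta]^n|\le C\sum_I\theta^{n-\#I}|\pi_IE|$, where $\pi_I$ is the projection onto $\R^I$, $I\subset\{1,\dots,n\}$, and the measure is that of $\R^I$. The three bounds follow.
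\end{proof}

\begin{lem}\label{lem_thick}
Let closed sets $E_j$ belong to a definable family and tend to $E$. Suppose that $E\cap B_1$ contains a compact set $X$ with $|X_\theta|\ge c\theta$ for $0<\theta\le1$. Then $\liminf\tau(E_j\cap\adh{B_1})\ge c'$, where $c'>0$ depends only on $c$ and on the family.
\end{lem}
\begin{proof}
For fixed $\theta$ and large $j$ we have $X_\theta\subset(E_j\cap\adh{B_1})_{2\theta}$. Apply the third bound of Lemma \ref{lem_vol} with $\theta$ small.
\end{proof}

When $E$ is definable, such a set $X$ exists as soon as $\dim E\cap B_1\ge n-1$. The next lemma is the first order case of an estimate of Kurdyka and Paw\l ucki \cite{kp}.

\begin{lem}\label{lem_grad}
Let $\phi$ range over a definable family of bounded functions on bounded open sets $O$. There is a definable family of compact nowhere dense sets $\Sigma$, with $\pa O\subset\Sigma\subset\adh O$, such that $\phi$ is $\cc^2$ on $O\setminus\Sigma$ and satisfies there $|\pa_i\phi|\le2\sup|\phi|/d(\cdot,\Sigma)$.
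\end{lem}
\begin{proof}
Choose $\Sigma$ so that each $\pa_i^2\phi$ has constant sign on each component of $O\setminus\Sigma$. Then $t\mapsto\phi(x+te_i)$ is convex or concave for $|t|<d(x,\Sigma)$.
\end{proof}

\subsection{The space of blow-ups}
By Lemma \ref{lem_grad}, we can fix a compact nowhere dense definable set $\Sigma$ such that $\pa G\cup\pa D\subset\Sigma\subset\adh G$ and
\begin{equation}\label{eq_a}
|\nabla a|\lesssim1/d(\cdot,\Sigma)\quad\mbox{on }G\setminus\Sigma.
\end{equation}
We encode $\C_{x,r}$, together with $(\Sigma-x)/r$, by the bounded function $\cb_{x,r}$ of $y\in\R^n$ whose components are
$$a(x+ry)\qquad\mbox{and}\qquad\min\big(1,d(x+ry,E)/r\big),\quad E\in\{\R^n\setminus G,\ D,\ \Sigma\}.$$
We write $\|\cdot\|_*$ for the norm of $L^1(\R^n,e^{-|y|}dy)$.

\begin{lem}\label{lem_length}
The functions $\cb_{x,r}$ form a relatively compact set for $\|\cdot\|_*$. The path $(0,1]\ni r\mapsto\cb_{x,r}$ has length bounded independently of $x$.
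\end{lem}
\begin{proof}
Each component of $\cb_{x,r}(y)$ is a bounded definable function of $(x,r,y)$. As a function of any single variable, it has a uniformly bounded number of intervals of monotonicity, hence uniformly bounded variation. For the variables $y_i$, this gives compactness by the Riesz--Kolmogorov criterion. For the variable $r$, it bounds the length after integration in $y$.
\end{proof}

The set $\X$ of rescalings and of their limits is therefore compact. The blow-ups form a closed subset of $\X$, and a rescaling of a blow-up, by any factor and at any point of $\adh{G'}$, is again a blow-up. In particular, $\K$ is compact.

The Hausdorff limits of a definable family of compact subsets of a ball form a definable family \cite{ls}. We apply this after a stereographic projection, adding the point at infinity to each set. It shows that the sets $G'$ and $D'$, for $(G',D',A')\in\X$, belong to a definable family. Magnifying a blow-up at a point near which $D'$ is a manifold, we see that for every blow-up and every open set $O$
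\begin{equation}\label{eq_gap}
\dim D'\cap O\le n-2\quad\Longrightarrow\quad\dim D'\cap O\le n-\kappa.
\end{equation}

The arcs in (H1) pass to the limit, as do the balls centered on them. Hence, for all triples in $\X$, the set $G'$ is uniform with the same constant, $\{0\}\cup D'\subset\adh{G'}$, and
\begin{equation}\label{eq_dens}
|G'\cap B(x,r)|\gtrsim r^n,\qquad x\in\adh{G'},\ r<\diam G'.
\end{equation}
If $\C_j\to\C$ in $\X$, then $\one_{G_j}\to\one_{G'}$ in $L^1_{loc}$. Indeed, each point of $G'$ eventually lies in $G_j$, while, on any ball, $G_j\setminus G'$ eventually lies in $(\pa G_j)_\theta$, whose measure is $O(\theta)$ by Lemma \ref{lem_vol}. Consequently (\ref{eq_coer}) holds for all triples in $\X$.

\subsection{Sobolev functions}
All the constants of this subsection are uniform in $(G',D',A')\in\X$. By Jones's theorem \cite{jo}, there is a linear extension operator $W^{1,q}(G')\to W^{1,q}(\R^n)$, the same for all $1\le q<\infty$. Its norm is controlled by $n$, $q$, the constant in (H1), and a lower bound for the diameter. Uniform domains also satisfy the Poincar\'e inequality
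$$\inf_{c}\|u-c\|_{L^q(G'\cap B(x,r))}\lesssim r\|\nabla u\|_{L^q(G'\cap B(x,Cr))},\qquad x\in G'$$
(see \cite{bs}). Let us extend a cut-off of $u-c$, after rescaling. We obtain a constant $K\ge1$ such that, for each ball $B$ meeting $G'$ and each $u\in W^{1,q}(G'\cap KB)$, the function $u_{|G'\cap B}$ has an extension $\tilde u$ to $B$ with
\begin{equation}\label{eq_ext}
\|\nabla\tilde u\|_{L^q(B)}\lesssim\|\nabla u\|_{L^q(G'\cap KB)}.
\end{equation}

Functions of class $W^{1,2}$ have Lebesgue points q.e. By (\ref{eq_dens}), $u$ thus vanishes on $D'$ if and only if the Lebesgue values of its extensions are zero q.e.\ on $D'$. When $u$ has bounded support, this means that $u$ is a limit in $W^{1,2}(G')$ of elements of $\cc_0^\infty(\R^n\setminus D')$ \cite[Theorem 9.1.3]{ah}. If $u$ is a solution on $O$ and $\eta\in\cc_0^\infty(O)$ is real, we can therefore use $\eta^2u$ as a test function and apply (\ref{eq_coer}) to $\eta u$. This gives Caccioppoli's inequality
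\begin{equation}\label{eq_cacc}
\int_{G'}|\nabla(\eta u)|^2\lesssim\int_{G'}|u|^2|\nabla\eta|^2.
\end{equation}

Finally, let $M\ge2$, $q\ge1$, and let $v\in W^{1,q}\cap W^{1,2}(B_M)$ be zero q.e.\ on a compact set $E\subset\adh{B_1}$. Then
\begin{equation}\label{eq_poin}
\tau(E)\int_{B_M}|v|^q\le C_{M,q}\int_{B_M}|\nabla v|^q.
\end{equation}
Indeed, let $c$ be the mean of $v$. On almost every chord $I$ of $B_M$ which is parallel to an axis and meets $E$, the function $v$ is absolutely continuous and has a zero, so that $|c|^q\le C\int_I(|v-c|^q+|\nabla v|^q)$. It remains to integrate over these chords and to apply the usual Poincar\'e inequality.

\subsection{Two key propositions on horns}
The following statements are proved in section \ref{sect_horns}. The first reflects the dichotomy between thick and thin complements in Hardy's inequality, studied in \cite{kz,le}.

\begin{pro}\label{pro_hardy}
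If $\kappa\ge3$, then $\|u/d(\cdot,D)\|_{L^2(\Omega)}\lesssim\|\nabla u\|_{L^2(\Omega)}$ for $u\in W^{1,2}_D$.
\end{pro}

\begin{pro}\label{pro_cyl}
If $\kappa<\infty$, then $m:=n-\kappa\ge1$ and, in suitable orthonormal coordinates, some blow-up has $D'=\R^m\times Z$, where $Z\subset\R^\kappa$ is compact and $\dim Z\ge\kappa-1$.
\end{pro}

\section{Solutions on conical blow-ups}

We first show that the boundary conditions pass to the limit.

\begin{lem}\label{lem_limit}
Let $\C_j\to\C$ in $\X$, let $O$ be open, and let $\|u_j\|_{W^{1,2}(G_j\cap O')}$ be bounded for each $O'\Subset O$. Along a subsequence, there is $u$ such that $\one_{G_j}u_j\to\one_{G'}u$ strongly and $\one_{G_j}\nabla u_j\to\one_{G'}\nabla u$ weakly in $L^2_{loc}(O)$. If each $u_j$ vanishes on $D_j$, then $u$ vanishes on $D'$. If each $u_j$ is a solution of $\C_j$ on $O$, then $u$ is a solution of $\C$.
\end{lem}
\begin{proof}
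On each $O'\Subset O$, the $u_j$ have extensions $\tilde u_j$ which are bounded in $W^{1,2}(O')$. The first assertion follows from Rellich's theorem and a diagonal argument. Let $\tilde u$ be the limit of the $\tilde u_j$ on $O'$, and $\nu$ a weak limit of the measures $|\nabla\tilde u_j|^2dx$.

Partition $D'$ into finitely many $\cc^1$ manifolds, and let $z\in O'$ lie on one of dimension at least $n-1$. For small $\rho$, Lemma \ref{lem_thick} applies to the sets $(D_j-z)/\rho$, with a constant $c$ depending only on $n$. Passing to the limit in (\ref{eq_poin}), we get
$$\rho^{-n}\int_{B(z,2\rho)}|\tilde u|^2\lesssim\rho^{2-n}\nu\big(\adh{B(z,2\rho)}\big).$$
The right-hand side tends to $0$ with $\rho$, except for $z$ in a set of $\sigma$-finite $(n-2)$-dimensional measure. This set is polar, and so are the remaining manifolds. Hence $u$ vanishes on $D'$.

Lastly, the support of any $\varphi\in\cc_0^\infty(O\setminus D')$ misses $D_j$ for large $j$, and $A_j^*\nabla\varphi\to A'^*\nabla\varphi$ in $L^2$. The equation thus passes to the limit.
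\end{proof}

For $\C\in\K$, let $H$ be the space of the solutions of $\C$ on $B_1$ that belong to $L^2(G'\cap B_1)$. By (\ref{eq_cacc}), it is a closed subspace of $L^2(G'\cap B_1)$. Let $\dot H$ be its quotient by the constant solutions; nonzero constants are solutions if and only if $\dim D'\le n-2$. The dilations $T_\theta u:=u(\theta\,\cdot)$, $0<\theta\le1$, form a strongly continuous semigroup on both spaces, with norms at most $\theta^{-n/2}$.

\begin{lem}\label{lem_cone}
Let $\C\in\K$ and $\lambda=\lambda(\C)$.
\begin{enumerate}[(a)]
\item The spectral radius of $T_{1/2}$ on $\dot H$ is $2^{-\lambda}$. Hence $\|T_\theta\|_{\dot H}=O(\theta^\nu)$ for all $\nu<\lambda$. If $\lambda<\infty$, the infimum defining $\lambda$ is attained by a solution $h$, and $\lambda>1-\frac n2$.
\item If $\lambda<1$, then $h$ is invariant under $V(\C)$ and $k(\C)\ge1$. If moreover $\nabla h\in L^q(G'\cap B_1)$, then $q<p(\C)$. In particular $p(\C)>2$.
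\end{enumerate}
\end{lem}
\begin{proof}
(a) A solution whose gradient is nonzero and homogeneous of degree $\mu-1$ gives an eigenvector of $T_{1/2}$ in $\dot H$, with eigenvalue $2^{-\mu}$. Conversely, $T_{1/2}$ is compact by (\ref{eq_cacc}) and Lemma \ref{lem_limit}. If its spectral radius $\varrho$ is positive, it has an eigenvalue of modulus $\varrho$. The corresponding eigenspace is finite dimensional and preserved by the commuting operators $T_\theta$. It therefore contains some $h\ne0$ with $T_\theta h=\theta^\mu h$ in $\dot H$ for all $\theta$, where $2^{-\re\mu}=\varrho$. By dilation, $h$ extends to a solution on $\R^n$ with homogeneous gradient. Thus $\varrho=2^{-\lambda}$, and $\lambda>1-\frac n2$ because $\nabla h$ is locally $L^2$.

(b) Let $v\in V(\C)$. The difference quotients of $h$ in the direction $v$ are solutions. They are locally bounded in $L^2$, hence in $W^{1,2}$ by (\ref{eq_cacc}). So $\pa_vh$ is a solution, and it is homogeneous of degree $\mu-1$. By minimality of $\re\mu$ it is constant, and as $\mu\neq1$ it is zero. Thus $|\nabla h|$ is a nonzero function of $k(\C)\ge1$ variables, homogeneous of degree $\lambda-1$. It can be locally $L^q$ only if $q(1-\lambda)<k(\C)$.
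\end{proof}

Let $t_\theta(\C)$ be the norm of $T_\theta$ on $H$ if $D'\ne\emptyset$, and on $\dot H$ if $D'=\emptyset$. Set $k^+(\C):=\max(k(\C),1)$.

\begin{lem}\label{lem_unif}
Let $2\le p<\kappa$, and suppose that $p<p(\C)$ for every $\C\in\K$. Then $p<p_L$, and
$$\psi_\theta(\C):=\theta^{k^+(\C)-p}\,t_\theta(\C)^p$$
tends to $0$ with $\theta$, uniformly in $\C\in\K$.
\end{lem}
\begin{proof}
Fix $\C$. By hypothesis, $k^+(\C)>p(1-\lambda(\C))$. Lemma \ref{lem_cone} then gives $\psi_\theta(\C)\to0$, except when $D'$ is nonempty and polar. In that case, the spectral radius of $T_{1/2}$ on $H$ is $\max(1,2^{-\lambda(\C)})$. But then $V(\C)\subset D'$, so that $k(\C)\ge\kappa>p$ by (\ref{eq_gap}), and the conclusion is the same.

For fixed $\theta<1$, the function $\psi_\theta$ is upper semicontinuous on $\K$. Indeed, $D'$ is either empty or contains $0$, and both conditions are closed. On each of these two classes, $t_\theta$ is upper semicontinuous by (\ref{eq_cacc}) and Lemma \ref{lem_limit}. So is $\dim V(\C)$, since a limit of translations preserving $\C_j$ preserves $\lim\C_j$.

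The compact set $\K$ is thus covered by finitely many open sets $\{\psi_{\theta_i}<\frac12\}$. As $\psi_{\theta\theta'}\le\psi_\theta\psi_{\theta'}$ and $t_\theta\le\theta^{-n/2}$, the convergence is uniform.

Now fix $\theta$ such that $\sup_\K\psi_\theta\le\frac12$. For some $p_1>p$ we still have $\theta^{k^+-p_1}t_\theta^{p_1}<1$ on $\K$. Since $t_\theta(\C)\ge\theta^{\lambda(\C)}$, and $k^+(\C)=k(\C)$ when $\lambda(\C)<1$, this gives $p(\C)>p_1$ for all $\C$.
\end{proof}

The last assertion of Theorem \ref{main} follows from Lemma \ref{lem_cone}(b) and from Lemma \ref{lem_unif} with $p=2$.

\section{Proof of the main result}

We prove Theorem \ref{main}, taking Propositions \ref{pro_hardy} and \ref{pro_cyl} for granted. It is clear that (ii) implies (i).

\subsection{Proof that (iii) implies (ii)}
Fix $p\in(2,p_L)$. As $p$ is arbitrary, it is enough to prove (ii) for all exponents $q\in(2,p)$. Note that $\kappa\ge3$. For $u\in W^{1,2}_D$, set
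$$U:=\Big(|\nabla u|+\frac{|u|}{d(\cdot,D)}\Big)\one_\Omega,\qquad\mathcal E(x,r):=r^n\Big(r^{-n}\int_{B(x,r)}U^2\Big)^{p/2}.$$
In this subsection, a solution on a ball means an element of $W^{1,2}_D$ which is a solution of $(G,D,A)$ on this ball. If $u$ is a solution on $B(y,2\rho)$, then Proposition \ref{pro_hardy} and (\ref{eq_cacc}) give
\begin{equation}\label{eq_U}
\int_{B(y,\rho)}U^2\lesssim\rho^{-2}\int_{G\cap B(y,2\rho)}|u|^2.
\end{equation}
If moreover $y\in\Omega$ and $4\rho\le d(y,\Sigma)$, then
\begin{equation}\label{eq_int}
\int_{B(y,\rho)}U^p\lesssim\mathcal E(y,2\rho).
\end{equation}
Indeed, $d(\cdot,D)$ is then comparable to a constant on $B(y,2\rho)$, and by (\ref{eq_a}) the function $A(y+\rho\,\cdot)$ has a fixed modulus of continuity on $B_2$. So (\ref{eq_int}) is the classical interior $W^{1,p}$ estimate for systems with continuous coefficients \cite[Chapter 7]{gm}, applied to $u$ and to $u$ minus its mean.

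Let $R:=3K$, with $K$ as in (\ref{eq_ext}). We say that a scale $r$ is \emph{$\ep$-good} at $y\in\Sigma$ if $r\le\ep$ and $\|\cb_{y,r'}-\cb_{y,r}\|_*\le\ep$ for all $r'\in[r,2r]$.

\begin{step}\label{step_one}
\emph{There are $\theta\in(0,\frac1{2R})$ and $\ep\in(0,\frac12)$ with the following property. Let $x\in\Sigma$, let $u$ be a solution on $B(x,Rr)$, and let $y_1,\dots,y_s\in\Sigma\cap B(x,r)$ be $\theta r$-separated points at which $r$ is $\ep$-good. Then}
\begin{equation}\label{eq_one}
\sum_{i=1}^s\mathcal E(y_i,R\theta r)\le\tfrac12\,\mathcal E(x,Rr).
\end{equation}
\end{step}

Fix $\theta$, and suppose that there is a counterexample for each $\ep=1/j$. We rescale it so that $y_1=0$ and $r=1$, obtaining a triple $\C_j$ and a solution $u_j$, which we normalize by $\mathcal E(x,R)=1$. Along a subsequence, $s$ is constant, the points $x$ and $y_i$ converge, $\C_j$ tends to a blow-up $\C$, and the rescaled sets $\Sigma$ tend to a set $\Sigma'$. By Lemma \ref{lem_vol}, $|\Sigma'|=0$.

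Since the scale is good, the pair $(\C,\Sigma')$ is invariant under the dilations centered at each $y_i$ with ratio in $[1,2]$, hence with any ratio. In particular $\C\in\K$. Composing dilations with different centers, we see that the pair is invariant under the translations of the linear span $W$ of the $y_i$. Thus $W\subset V(\C)$, and $W\subset\Sigma'$ because $0\in\Sigma'$. It follows that $\dim W\le n-k^+(\C)$, and therefore
\begin{equation}\label{eq_count}
s\lesssim\theta^{k^+(\C)-n}.
\end{equation}

Suppose first that $D'\ne\emptyset$. Then $0\in D'$, so that $d(\cdot,D_j)\lesssim1$ on $B(x,R)$ for large $j$, and the $W^{1,2}$ norms of the $u_j$ are bounded there. By Lemma \ref{lem_limit}, a subsequence tends to a solution $u$ of $\C$ on $B(x,3)$. As $y_i\in V(\C)$, each $u(y_i+\cdot)$ belongs to $H$, with bounded norm. By (\ref{eq_U}),
$$\limsup_j\mathcal E(y_i,R\theta)\lesssim\theta^{n-p}\,t_{2R\theta}(\C)^p.$$

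Suppose now that $D'=\emptyset$, that is, $d_j:=d(x,D_j)\to\infty$. By (\ref{eq_ext}) and (\ref{eq_dens}), we can write $u_j=c_j+v_j$, where $c_j$ is a constant with $|c_j|\lesssim d_j$ and $v_j$ is bounded in $W^{1,2}(G_j\cap B(x,3))$. We apply Lemma \ref{lem_limit} to $v_j$, and (\ref{eq_cacc}) to $v_j$ minus a suitable constant. Since $v_j/d_j\to0$ in $L^2$, we get
$$\limsup_j\mathcal E(y_i,R\theta)\lesssim\theta^{n-p}\,t_{2R\theta}(\C)^p+\theta^n.$$

In both cases, (\ref{eq_count}) gives $\frac12\le C(\sup_\K\psi_{2R\theta}+\theta)$, with $C$ independent of $\theta$. By Lemma \ref{lem_unif}, this is impossible if $\theta$ was chosen small enough.

\begin{step}\label{step_two}
\emph{Let $x\in\Sigma$, $r\le10\diam G$, and let $u$ be a solution on $B(x,Rr)$. Then}
\begin{equation}\label{eq_rh}
\int_{B(x,r/2)}U^p\lesssim\mathcal E(x,Rr).
\end{equation}
\end{step}

Let $\theta$ and $\ep$ be given by Step \ref{step_one}, and let $r_j:=\theta^jr$. For $y\in\Sigma$, let $b(y)$ be the set of $j\ge0$ such that $r_j$ is not $\ep$-good at $y$. The intervals $[r_j,2r_j]$ are disjoint. By Lemma \ref{lem_length}, $b(y)$ thus has at most $b_0$ elements, with $b_0$ independent of $x$, $y$ and $r$.

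Fix $J\ge0$ and $b\subset\{0,\dots,J-1\}$, and let
$$\Sigma_b:=\{y\in\Sigma\cap B(x,r):b(y)\cap[0,J)=b\}.$$
At most $(J+1)^{b_0}$ of these sets are nonempty. For such a set, let $Y_0:=\{x\}$ and, for $1\le j\le J$, let $Y_j$ be a maximal $r_j$-separated subset of $\Sigma_b$. Put
$$\sigma_j:=\sum_{y\in Y_j}\mathcal E(y,Rr_j).$$
Each $y'\in Y_{j+1}$ lies in $B(y,r_j)$ for some $y\in Y_j$, and then $B(y',Rr_{j+1})\subset B(y,Rr_j)$. This gives $\sigma_{j+1}\lesssim\sigma_j$ for all $j<J$. When $j\notin b$, the scale $r_j$ is good at all points of $Y_{j+1}$, so that $\sigma_{j+1}\le\sigma_j/2$ by (\ref{eq_one}). Hence
\begin{equation}\label{eq_sigma}
\sigma_J\lesssim2^{-J}\mathcal E(x,Rr).
\end{equation}

Let $\Omega_J$ be the set of $z\in\Omega\cap B(x,r/2)$ such that $r_{J+1}\le d(z,\Sigma)<r_J$. A point of $\Sigma$ nearest to such a $z$ belongs to $B(x,r)$, hence to some $\Sigma_b$. Thus $z\in B(y,2r_J)$ for some $y$ in the corresponding set $Y_J$. Cover $\Omega_J\cap B(y,2r_J)$ by a bounded number of balls of radius $r_{J+1}/4$ centered in this set. By (\ref{eq_int}), the integral of $U^p$ over it is $\lesssim\mathcal E(y,Rr_J)$. Summing over $y$ and $b$, and using (\ref{eq_sigma}),
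$$\int_{\Omega_J}U^p\lesssim(J+1)^{b_0}\,2^{-J}\,\mathcal E(x,Rr).$$
As $|\Sigma|=0$, the sum over $J$ yields (\ref{eq_rh}).

\begin{step}
\emph{We prove the global estimate.}
\end{step}

We use the following case of \cite[Theorem 3.1]{sh}. Let $T$ be a bounded sublinear operator on $L^2(\R^n)$, and let $\alpha_2>\alpha_1>1$. Suppose that
\begin{equation}\label{eq_shen}
\Big(\frac1{|B|}\int_B|Tf|^p\Big)^{1/p}\le C\Big(\frac1{|B|}\int_{\alpha_1B}|Tf|^2\Big)^{1/2}
\end{equation}
for all balls $B$ and all bounded $f$ with compact support in $\R^n\setminus\alpha_2B$. Then $T$ is bounded on $L^q(\R^n)$ for $2<q<p$.

Let $Tf:=U$, where $u$ is the solution associated with $f_{|G}$; the components of $f$ may be treated separately. By Proposition \ref{pro_hardy}, $T$ is bounded on $L^2$. Take $\alpha_1=10R+4$ and $\alpha_2=2\alpha_1$, and let $B=B(z,\rho)$ meet $\Omega$. There are three cases.
\begin{itemize}
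\item If $\rho\ge\diam G$, then $f=0$ on $G$, and $U=0$.
\item If $d(z,\Sigma)\ge4\rho$, then $z\in\Omega$, and (\ref{eq_shen}) follows from (\ref{eq_int}).
\item Otherwise, there is $x\in\Sigma\cap B(z,4\rho)$, and (\ref{eq_shen}) follows from (\ref{eq_rh}) with $r=10\rho$.
\end{itemize}
Hence $\|U\|_{L^q}\lesssim\|f\|_{L^q(\Omega)}$, the values of $f$ on $D$ being irrelevant in (\ref{eq_weak}). In particular $u\in W^{1,q}(G)$. As $u/d(\cdot,D)\in L^q(\Omega)$, cutting $u$ off near $D$ approximates it in $W^{1,q}(G)$. Extending and mollifying, we conclude that $u\in W^{1,q}_D$.

\subsection{Proof that (i) implies (iii)}
Assume (i). By the closed graph theorem and interpolation,
\begin{equation}\label{eq_hyp}
\|\nabla u\|_{L^q}\lesssim\|f\|_{L^q},\qquad2\le q\le p.
\end{equation}
This estimate is scale invariant, so it holds for all the rescalings with the same constant. By Lemma \ref{lem_unif}, the next two steps complete the proof.

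\begin{step}
\emph{We have $p<p(\C)$ for every $\C\in\K$.}
\end{step}

We may assume that $\lambda(\C)<1$. Let $h$ be given by Lemma \ref{lem_cone}, with $\nabla h$ homogeneous of degree $\mu-1$. By part (b) of that lemma, it suffices to show that $\nabla h$ is $L^p$ on the bounded subsets of $G'$. We assume that it is $L^q$ on them, for some $q\in[2,p)$, and show that it is $L^{q_1}$, where $\frac1{q_1}=\max(\frac1p,\frac1q-\frac1{2n})$. Finitely many iterations then give the result.

For a scalar $\eta\in\cc_0^\infty(\R^n)$ and $\varphi\in\cc_0^\infty(\R^n\setminus D')$, we have
\begin{equation}\label{eq_cut}
\int_{G'}A'\nabla(\eta h)\cdot\nabla\varphi=\int_{G'}A'(h\otimes\nabla\eta)\cdot\nabla\varphi-\int_{G'}g\cdot\varphi,\qquad g:=(A'\nabla h)\nabla\eta.
\end{equation}
Take $\eta:=\eta_0-2^{2-n-\mu}\eta_0(\cdot/2)$, where $\eta_0$ is a cut-off function equal to $1$ near $0$. By homogeneity, $\int_{G'}g=0$. As $\re\mu>1-\frac n2\ge2-n$, the function $\eta$ is a nonzero constant near $0$.

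By (\ref{eq_ext}) and the Sobolev--Poincar\'e inequality, $h$ is locally $L^{q_1}$, and the last integral in (\ref{eq_cut}) is at most $C\|\nabla\varphi\|_{L^{q_1'}(G'\cap B)}$ for some ball $B$. By the Hahn--Banach theorem, the right-hand side of (\ref{eq_cut}) thus equals $\int_{G'}f\cdot\nabla\varphi$ for some compactly supported $f\in L^{q_1}(\R^n)$.

Let $\C_j$ be rescalings tending to $\C$, and let $u_j$ be the solution associated with $f$ on $\C_j$. By (\ref{eq_hyp}), $\nabla u_j$ is bounded in $L^2\cap L^{q_1}$. If $\dim D'\ge n-1$, then $u_j$ is locally bounded in $W^{1,2}$, by Lemma \ref{lem_thick}, (\ref{eq_ext}) and (\ref{eq_poin}). If $D'$ is polar, vanishing on $D'$ is no condition, and we obtain such a bound by subtracting constants. Lemma \ref{lem_limit} provides a limit $u$, with $\nabla u\in L^2\cap L^{q_1}(G')$, such that $v:=u-\eta h$ is a solution of $\C$ on $\R^n$.

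As $\nabla v\in L^2(G')$, we have $\|v(\rho\,\cdot)\|_{\dot H}\le C\rho^{1-n/2}$ for $\rho\ge1$. This follows from (\ref{eq_ext}), together with (\ref{eq_poin}) if $\dim D'\ge n-1$. For $1-\frac n2<\nu<\lambda(\C)$, Lemma \ref{lem_cone}(a) gives
$$\|v\|_{\dot H}\le C\rho^{-\nu}\rho^{1-n/2}\longrightarrow0\qquad(\rho\to\infty).$$
So $\nabla(\eta h)=\nabla u$ on $G'\cap B_1$. Hence $\nabla h$ is $L^{q_1}$ near $0$, and by homogeneity on every bounded set.

\begin{step}
\emph{We have $p<\kappa$.}
\end{step}

Suppose that $\kappa\le p$. By Proposition \ref{pro_cyl}, there are rescalings $\C_j$, at scales tending to $0$, with $D_j\to\R^m\times Z$. We may assume that $0\in Z\subset\{|z|<1\}$, where $(y,z)$ are the coordinates of $\R^m\times\R^\kappa$. For $\rho\ge M\ge1$, let
$$P_{\rho,M}:=\{|y|<\rho,\ |z|<M\}.$$
In what follows, $j$ is taken large after all the other parameters have been fixed. By (\ref{eq_dens}),
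\begin{equation}\label{eq_tube}
|G_j\cap P_{\rho,M}|\gtrsim M^\kappa\rho^m.
\end{equation}
Apply Lemma \ref{lem_thick} and (\ref{eq_poin}) to the balls of radius $2M$ centered at the points $(y,0)$, with $y$ in a maximal $1$-separated subset of $\{|y|<\rho\}$. For $q\ge2$ and $v\in W^{1,q}(B_{3\rho})$ equal to zero q.e.\ on $D_j$, we get
\begin{equation}\label{eq_tubep}
\int_{P_{\rho,M}}|v|^q\le C_M\int_{B_{3\rho}}|\nabla v|^q.
\end{equation}
Here $C_M$ is independent of $\rho$, because the limit set is invariant under $\R^m$.

Let $\eta\in\cc_0^\infty(\R^n)$, and let $\chi=\chi(z)$ be a cut-off function equal to $1$ for $|z|\le2$. Let $u$ be the solution associated with $A_j\nabla\eta$ on $\C_j$, and $\tilde u$ its extension (\ref{eq_ext}) to $B_{3\rho}$. For large $j$, the support of $(1-\chi)\eta$ misses $D_j$, so that $w:=u-(1-\chi)\eta$ is the solution associated with $A_j\nabla(\chi\eta)$. Thus, for $2\le q\le p$,
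\begin{equation}\label{eq_test}
\eta=u-w+\chi\eta,\qquad\|\nabla u\|_{L^q}\lesssim\|\nabla\eta\|_{L^q},\qquad\|\nabla w\|_{L^2}\lesssim\|\nabla(\chi\eta)\|_{L^2}.
\end{equation}
Fix a unit vector $e\in\mathbb{C}^N$.

\smallskip
\noindent\emph{First case: $\kappa\ge3$.} Fix $\chi$ supported in $\{|z|\le3\}$, and let $M\ge3$ and $\delta>0$. Take $\eta:=\eta_1(y/\rho)\eta_2(z)e$. Here $\eta_1$ is a fixed cut-off function equal to $1$ on the unit ball, and $\eta_2$ is a logarithmic cut-off function, equal to $1$ for $|z|\le M$, with $\|\nabla\eta_2\|_{L^\kappa(\R^\kappa)}\le\delta$. For large $\rho$ we have $\int|\nabla\eta|^\kappa\lesssim\delta^\kappa\rho^m$. By (\ref{eq_test}), (\ref{eq_tubep}) with $q=\kappa$, and H\"older's inequality,
$$\int_{G_j\cap P_{\rho,M}}|u|^2\le C_M\,\delta^2\rho^m.$$
Moreover $\int|\nabla(\chi\eta)|^2\lesssim\rho^m$, and $d(\cdot,D_j)\le2M$ on $P_{\rho,M}$. Proposition \ref{pro_hardy}, which is scale invariant, gives
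$$\int_{G_j\cap P_{\rho,M}}\big(|w|^2+|\chi\eta|^2\big)\lesssim M^2\rho^m.$$
As $\eta=e$ on $P_{\rho,M}$, we deduce from (\ref{eq_tube}) that $M^\kappa\lesssim M^2+C_M\delta^2$. This is false if $M$ is large and $\delta$ is then chosen small.

\smallskip
\noindent\emph{Second case: $\kappa=2$.} Then $n=m+2\ge3$. We let $\rho\to\infty$. Take $\eta:=\eta_0(\cdot/\rho)e$, with $\eta_0=1$ on $B_{3K}$, and take for $\chi$ a logarithmic cut-off function supported in $\{|z|\le\sqrt\rho\}$. Then $\|\nabla(\chi\eta)\|_{L^2}=o(\rho^{n/2-1})$, and by (\ref{eq_test}) the same holds for $\nabla w$. Sobolev's inequality $\|w\|_{L^{2n/(n-2)}}\lesssim\|\nabla w\|_{L^2}$ is valid on $W^{1,2}_D$ and is scale invariant. Therefore
$$\int_{G_j\cap P_{\rho,\rho}}\big(|w|^2+|\chi\eta|^2\big)=o(\rho^n).$$
The norm of $\nabla(u-\eta)$ is $o(\rho^{n/2-1})$ in $L^2$ and $O(\rho^{n/p-1})$ in $L^p$. For a fixed $q\in(2,p)$, it is thus $o(\rho^{n/q-1})$ in $L^q$. As $\eta$ is constant on $B_{3K\rho}$, we obtain $\int_{B_{3\rho}}|\nabla\tilde u|^q=o(\rho^{n-q})$. Morrey's inequality on the discs $\{y\}\times\{|z|<\rho\}$, and (\ref{eq_tubep}) with $M=1$, give
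$$\int_{P_{\rho,\rho}}|\tilde u|^q\lesssim\rho^2\int_{P_{\rho,1}}|\tilde u|^q+\rho^q\int_{P_{\rho,\rho}}|\nabla\tilde u|^q=o(\rho^n).$$
Since $\eta=e$ on $P_{\rho,\rho}$, the identity in (\ref{eq_test}) shows that $|G_j\cap P_{\rho,\rho}|=o(\rho^n)$. This contradicts (\ref{eq_tube}) and proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor_jk}}\label{sect_cor}
For $\C\in\K$, the matrix $A'$ is constant on $G'$, and a linear change of variables makes it the identity. By (\ref{eq_sph}), $\lambda(\C)>0$, so that $p(\C)>3$ if $k(\C)\ge3$.

Suppose that $k(\C)\le2$ and $\lambda(\C)<1$. By Lemma \ref{lem_cone}, $h$ is then a homogeneous harmonic function of at most two variables. It is not piecewise linear, so $k(\C)=2$, and $h$ is nonconstant on a planar sector of angle $\omega\le2\pi$ whose sides carry Dirichlet's or Neumann's condition.
\begin{itemize}
\item If both sides carry the same condition, then $\lambda(\C)\ge\pi/\omega\ge\frac12$ and $p(\C)\ge4$.
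\item Otherwise $\lambda(\C)\ge\pi/(2\omega)$. Here $\omega<2\pi$, because the complement of a half-hyperplane is not uniform. Hence $p(\C)>8/3$, and $p(\C)\ge4$ if $G$ is convex.
\end{itemize}
The second case does not occur in (a) or (b). To conclude, apply Lemma \ref{lem_unif} with $p=3$ or $p=8/3$. \qed

\section{Proofs of Propositions \ref{pro_hardy} and \ref{pro_cyl}}\label{sect_horns}

\begin{proof}[Proof of Proposition \ref{pro_hardy}]
We may assume that $D\neq\emptyset$. By extension, density and Poincar\'e's inequality, it is enough to show that
\begin{equation}\label{eq_hardy}
\|u/d(\cdot,D)\|_{L^2(\R^n\setminus D)}\lesssim\|u\|_{W^{1,2}(\R^n)},\qquad u\in\cc_0^\infty(\R^n\setminus D).
\end{equation}

We first claim that there is $C_0$ with the following property. For each $\theta\in(0,1)$ there is $\delta>0$ such that, for all $x\in D$ and $r\le\delta$, the set $E:=(D-x)/r$ satisfies
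\begin{equation}\label{eq_dich}
\tau(E\cap\adh{B_3})\ge\delta\qquad\mbox{or}\qquad|E_\theta\cap B_1|\le C_0\theta^3.
\end{equation}
Otherwise, counterexamples with $\delta=1/j$ tend, along a subsequence, to the set $D'$ of a blow-up. Lemma \ref{lem_thick} shows that $\dim D'\cap B_3\le n-2$. By (\ref{eq_gap}), this dimension is at most $n-3$. By Lemma \ref{lem_vol}, $(D'\cap\adh{B_2})_{2\theta}$ then has measure at most $C_0\theta^3$, with $C_0$ independent of $\theta$ and of the blow-up. For large $j$ this set contains $E_\theta\cap B_1$, a contradiction.

Let $\theta$ and $\ell_0$ be small powers of $\frac12$, and $\ell_j:=\theta^j\ell_0$. Let $\Q_j$ be the set of dyadic cubes $Q$ of side $\ell_j$ such that $3Q$ meets $\pa D$. Each $Q'\in\Q_{j+1}$ lies in some $Q\in\Q_j$, of which we call it a child. Given $Q\in\Q_j$, pick $x\in3Q\cap\pa D$ and let $r:=3\sqrt n\,\ell_j$. The children of $Q$ lie in $B(x,r)\cap(\pa D)_{\theta r}$.

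Denote by $u_Q$ the mean of $u$ on $Q$, by $\M$ the uncentered Hardy--Littlewood maximal operator, and let $g_Q:=\inf_Q\M(\nabla u)$. If $\theta$, and then $\ell_0$, are small enough, the following two facts hold.
\begin{itemize}
\item By Lemma \ref{lem_vol}, applied to $\pa D$, the part $Q^\circ$ of $Q$ not covered by its children has measure at least $|Q|/2$.
\item By (\ref{eq_dich}) and (\ref{eq_poin}) with $q=1$, either $|u_Q|\lesssim\ell_jg_Q$, or $Q$ has at most $\frac14\theta^{2-n}$ children.
\end{itemize}
From now on $\theta$ and $\ell_0$ are fixed. For each child $Q'$ of $Q$, Poincar\'e's inequality gives $|u_{Q'}-u_Q|\lesssim\ell_jg_Q$. The sums $\sigma_j:=\sum_{Q\in\Q_j}\ell_j^{n-2}|u_Q|^2$ therefore satisfy
$$\sigma_{j+1}\le\tfrac12\sigma_j+C\sum_{Q\in\Q_j}|Q|\,g_Q^2.$$
The sets $Q^\circ$ are pairwise disjoint, so that
$$\sum_j\sigma_j\lesssim\sigma_0+\int\M(\nabla u)^2\lesssim\|u\|^2_{W^{1,2}(\R^n)}.$$
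On $Q^\circ\setminus D$, with $Q\in\Q_j$, we have $d(\cdot,D)\ge\ell_{j+1}$ and $|u|\le|u_Q|+C\ell_j\M(\nabla u)$. At the points of $\R^n\setminus D$ which belong to no $Q^\circ$, we have $d(\cdot,D)\ge\ell_0$. This proves (\ref{eq_hardy}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_cyl}]
Choose orthonormal coordinates $(y,z)\in\R^m\times\R^\kappa$ and rescalings, at scales tending to $0$, such that $D_j\to\R^m\times\{0\}$. The set $D$ has finitely many components, none of which is a point. The limit is thus unbounded, and $m\ge1$.

For $|y|<1$, consider the slice
$$Z_j(y):=\{z:|z|\le1,\ (y,z)\in D_j\}.$$
It lies in $\{|z|\le\ep_j\}$, where $\ep_j\to0$. The points $y$ with a nonempty slice become dense in the unit ball of $\R^m$. By the second bound of Lemma \ref{lem_vol}, they form a set of measure at least $c>0$ for large $j$. The points with a nonempty finite slice form a set with empty interior, since otherwise $D_j$ would have dimension $m\le n-2$ at some point, contrary to (H2). Hence the interior $O_j$ of the set of points with an infinite slice satisfies $|O_j|\ge c$.

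For $y\in O_j$, let $\rho_j(y)\in(0,2\ep_j]$ be the largest diameter of a component of $Z_j(y)$. By definable choice, select a point $g_j(y)$ in a component of this diameter. For $z\in\mathbb{Q}^\kappa$, set
$$\phi_{j,z}(y):=\min\Big(1,\ d\Big(z,\frac{Z_j(y)-g_j(y)}{\rho_j(y)}\Big)\Big).$$
All these functions belong to definable families that do not depend on $j$.

Fix a finite set $F\subset\mathbb{Q}^\kappa$. We apply Lemma \ref{lem_grad} to $\rho_j$, $g_j$ and the $\phi_{j,z}$, $z\in F$, and Lemma \ref{lem_vol} to the resulting exceptional sets. As $|O_j|\ge c$, we find a ball $B(y_j,c_F)\subset O_j$ on which
$$|\nabla\rho_j|+|\nabla g_j|\le C_F\,\ep_j,\qquad|\nabla\phi_{j,z}|\le C_F\quad(z\in F),$$
with $c_F>0$ and $C_F$ independent of $j$. Now let $F$ increase to $\mathbb{Q}^\kappa$ sufficiently slowly with $j$, and put $s_j:=\rho_j(y_j)$. For $y=y_j+s_jw$, we obtain, uniformly for bounded $w$ and for each rational $z$,
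$$g_j(y)=g_j(y_j)+o(s_j),\qquad\rho_j(y)=s_j+o(s_j),\qquad\phi_{j,z}(y)=\phi_{j,z}(y_j)+o(1).$$
Along a subsequence, the sets $(Z_j(y_j)-g_j(y_j))/s_j$ tend to a closed set $Z$. The three estimates above show that the sets $(Z_j(y_j+s_jw)-g_j(y_j))/s_j$ also tend to $Z$, uniformly for bounded $w$. In other words,
$$\frac{D_j-(y_j,g_j(y_j))}{s_j}\longrightarrow\R^m\times Z.$$
After a further extraction, $\R^m\times Z$ is thus the set $D'$ of a blow-up.

The set $Z$ is a limit of sets having a bounded number of components, all of diameter at most $1$. It is therefore compact. One of these components contains $0$ and has diameter $1$, so $Z$ contains a nondegenerate continuum. Hence $\dim D'>m=n-\kappa$, and (\ref{eq_gap}) forces $\dim D'\ge n-1$, that is, $\dim Z\ge\kappa-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

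\bibitem{bmp} A. Barton, S. Mayboroda and A. Pacati, The Poisson problem in domains with Ahlfors regular boundary, arXiv:2603.22067.

\bibitem{bs} J. Bj\"orn and N. Shanmugalingam, Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces, J. Math. Anal. Appl. 332 (2007), 190--208.

\bibitem{bw} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, Comm. Pure Appl. Math. 57 (2004), 1283--1310.

\bibitem{cn} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, Invent. Math. 191 (2013), 321--339.

\bibitem{cnv} J. Cheeger, A. Naber and D. Valtorta, Critical sets of elliptic equations, Comm. Pure Appl. Math. 68 (2015), 173--209.

\bibitem{da} M. Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.

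\bibitem{vdd} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{fmm} E. Fabes, O. Mendez and M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{gm} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{jk} D. Jerison and C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{jo} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{ka} T. Kaiser, Dirichlet regularity of subanalytic domains, Trans. Amer. Math. Soc. 360 (2008), 6573--6594.

\bibitem{kvz} R. Killip, M. Visan and X. Zhang, Riesz transforms outside a convex obstacle, Int. Math. Res. Not. (2016), 5875--5921.

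\bibitem{kk} T. Kilpel\"ainen and P. Koskela, Global integrability of the gradients of solutions to partial differential equations, Nonlinear Anal. 23 (1994), 899--909.

\bibitem{ko} V. A. Kondratiev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{kz} P. Koskela and X. Zhong, Hardy's inequality and the boundary size, Proc. Amer. Math. Soc. 131 (2003), 1151--1158.

\bibitem{kp} K. Kurdyka and W. Paw\l ucki, Subanalytic version of Whitney's extension theorem, Studia Math. 124 (1997), 269--280.

\bibitem{le} J. Lehrb\"ack, Hardy inequalities and Assouad dimensions, J. Anal. Math. 131 (2017), 367--398.

\bibitem{ls} J.-M. Lion and P. Speissegger, A geometric proof of the definability of Hausdorff limits, Selecta Math. 10 (2004), 377--390.

\bibitem{mers} V. Maz'ya, J. Elschner, J. Rehberg and G. Schmidt, Solutions for quasilinear nonsmooth evolution systems in $L^p$, Arch. Ration. Mech. Anal. 171 (2004), 219--262.

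\bibitem{mr} V. Maz'ya and J. Rossmann, \emph{Elliptic equations in polyhedral domains}, American Mathematical Society, 2010.

\bibitem{me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{va} G. Valette, $W^{1,p}$ priori estimates for solutions of linear elliptic PDEs on subanalytic domains, arXiv:2506.22913.

\bibitem{yc} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}
\end{document}
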